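\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{a_R^{\dagger}}
\newcommand{\cond}[1]{$(\mathrm{C}_{#1})$}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
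\newenvironment{romanlist}{\begin{compactenum}[\itshape i)]}{\end{compactenum}}

\begin{document}

\title{\bf On the Equivalence of Massive Deformations\\ with the Same S-Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An asymptotically complete wedge-local theory on two-dimensional Minkowski space, with one species of massive particles and a regular scattering function as its two-particle S-matrix, is shown to be equivalent to the corresponding deformation of the free field. Nothing is assumed about generating fields, form factors, or the amplitudes for three or more particles.
\end{abstract}

\noindent{\small {\bf Keywords:} deformations of quantum field theories, inverse scattering problem, modular theory}


\section{Deformations of massive QFTs and their scattering data}\label{section:intro}

Several non-perturbative procedures produce quantum field theories with observables localized in translates of the wedge $W:=\{x\in\Rl^2:x_1>|x_0|\}$. Among them are warped convolutions \cite{BLS}, deformed field operators \cite{Le12}, and twists by Longo-Witten endomorphisms \cite{Ta12,Ta14,BT}. One would like to know when their results coincide. For mass zero, Lechner, Schlemmer and Tanimoto proved that deformed fields and Longo-Witten twists give equivalent Borchers triples \cite{LST}. For positive mass, they compared the triples of \cite{Le12} with each other. They asked for a massive counterpart of Tanimoto's theorem \cite{Ta12}, which expresses the wedge algebra of an asymptotically complete massless theory through its S-matrix and the free theory.

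This letter provides such a counterpart for regular scattering functions. It applies to an arbitrary Borchers triple, and therefore to all deformation schemes at once.

Earlier massive results of this type need hypotheses beyond the scattering data. Schroer \cite{Sch} argued that the S-matrix determines the wedge algebra if crossing symmetry of all form factors is assumed. Borchers, Buchholz and Schroer \cite{BBS} showed that every wedge algebra has affiliated operators creating one-particle vectors from the vacuum, the polarization-free generators. If these are assumed to be temperate with respect to the translations, there is no particle production in two dimensions \cite{BBS}, and the theory is free in four dimensions \cite{Mu}. Here both crossing and temperateness will be derived. The result seems to be new even for trivial S-matrix, a problem studied for massless fields in \cite{BF}.

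We fix a mass $m>0$ and write $p(\te):=m(\cosh\te,\sinh\te)$.

\begin{definition}
\begin{romanlist}
\item A scattering function is a bounded analytic function $S$ on the strip $0<\im\zeta<\pi$ with $\overline{S(\te)}=S(\te)^{-1}=S(-\te)=S(i\pi+\te)$ for almost all $\te\in\Rl$. It is regular if it extends to a bounded analytic function on $-\kappa<\im\zeta<\pi+\kappa$ for some $\kappa>0$.
\item A root of $S$ is a function $R\in L^\infty(\Rl)$ with $\overline{R(t)}=R(t)^{-1}=R(-t)$ and $R(\frac{m^2}{2}\sinh\te)^2=S(\te)$ almost everywhere.
\end{romanlist}
\end{definition}

The regular class was introduced in \cite{Le08}. It contains $S=\pm1$, the Sinh-Gordon scattering function, and every scattering function which is a finite Blaschke product in $\sinh\zeta$.

\begin{definition}
A Borchers triple $(\M,U,\Om)$ is given by a von Neumann algebra $\M$ on a Hilbert space $\Hil$, a continuous unitary representation $U(x)=e^{iP\cdot x}$ of $\Rl^2$ with positive energy, and an invariant unit vector $\Om$ which is cyclic and separating for $\M$, such that $A(x):=U(x)AU(x)^*\in\M$ for $A\in\M$, $x\in\overline W$.

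The triple is massive if the mass operator $M:=(P\cdot P)^{1/2}$ has $0$ and $m$ as its two lowest spectral values, both are isolated, $\ker M=\Cl\Om$, and $U$ is multiplicity free on $\Hil_1:=\ker(M-m)$.
\end{definition}

Two triples are equivalent if a unitary intertwines all three entries. Let $J,\Delta$ be the modular data of $(\M,\Om)$, and put $V(t):=\Delta^{it/2\pi}$, $\sigma_t:=\mathrm{Ad}\,V(t)$. By Borchers' theorem \cite{Bo}, $V$ and $J$ act on $U$ as boosts and reflection. For a massive triple we may therefore identify $\Hil_1$ with $L^2(\Rl,d\te)$ so that
\[
(U(x)\psi)(\te)=e^{ip(\te)\cdot x}\psi(\te),\qquad (V(t)\psi)(\te)=\psi(\te+t),\qquad J\psi=\overline\psi .
\]
Let $\K\subset\Hil_1$ be the domain of $\Delta^{1/2}=V(-i\pi)$. For $h\in\K$ we write $h^\sharp:=JV(-i\pi)h$ and $\|h\|_\K:=\|h\|+\|h^\sharp\|$. For $x\in\overline W$ one has $U(x)\K\subset\K$ and $(U(x)h)^\sharp=U(x)h^\sharp$. Scalar products are linear in the second entry.

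We next recall the deformed fields. Let $\F=\bigoplus_n\F_n$ be the Bose Fock space over $\Hil_1$, and $\DD$ its subspace of finite particle number. The Fock vacuum and the second quantized translations are again called $\Om$ and $U$. For a root $R$ of $S$, define
\[
[a_R(\psi)\Psi]_n(\te_1,\dots,\te_n):=\sqrt{n+1}\int d\te\,\overline{\psi(\te)}\prod_{j=1}^nR\big(\tfrac{m^2}{2}\sinh(\te-\te_j)\big)\,\Psi_{n+1}(\te,\te_1,\dots,\te_n)
\]
and $\ad(\psi):=a_R(\psi)^*$. Then
\begin{equation}\label{eq:exchange}
\ad(\te_1)\ad(\te_2)=S(\te_2-\te_1)\,\ad(\te_2)\ad(\te_1).
\end{equation}
For $f\in L^2(\Rl^n)$ put $|f\rangle:=\int d^n\te\,f(\te)\,\ad(\te_1)\cdots\ad(\te_n)\Om$. Let $\Sigma_n^+$ and $\Sigma_n^-$ be the sets of strictly decreasing and strictly increasing $n$-tuples. The map $f\mapsto|f\rangle$ is unitary from each of $L^2(\Sigma_n^\pm)$ onto $\F_n$. The fields are
\[
\phi(h):=\ad(h)+a_R(h^\sharp),\qquad\phi(h;x):=U(x)\phi(h)U(x)^*,\qquad h\in\K .
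\]
They satisfy $\|\phi(h)\Psi\|\le\sqrt{n+1}\,\|h\|_\K\|\Psi\|$ for $\Psi$ with at most $n$ particles, and are essentially self-adjoint on $\DD$ if $h=h^\sharp$. The algebra $\M_{R,m}$ is generated by the $e^{i\phi(h)}$, where $h$ is the mass shell restriction of the Fourier transform of a real test function supported in $W$.

\begin{theorem}[\cite{Le12}, see also \cite{LST}]\label{thm:model}
$(\M_{R,m},U,\Om)$ is a Borchers triple. Its modular group and modular conjugation $J_0$ are the second quantizations of those on $\Hil_1$. The fields $\phi'(k):=J_0\phi(\overline k)J_0$, $\overline k\in\K$, commute on $\DD$ with all $\phi(h)$.
\end{theorem}

The commutation relation is stated there for test functions, and extends to $\K$ by continuity.

Now let $(\M,U,\Om)$ be any massive triple. Let $f$ be a test function whose Fourier transform $\hat f(p)=\int dx\,f(x)e^{ip\cdot x}$ has compact support in the open forward cone and meets the spectrum of $P$ only in the mass shell. Define $f_t$ by $\hat f_t(p):=\hat f(p)e^{i(p_0-\omega)t}$, $\omega:=(m^2+p_1^2)^{1/2}$. We call $f_1,\dots,f_n$ outgoing (incoming) if their velocity supports $\{p_1/\omega:p\in\mathrm{supp}\,\hat f_j\}$ are in strictly decreasing (increasing) order. Limits in $t$ are then taken at $+\infty$ ($-\infty$). Put $\mathbf f_t:=f_{1,t}\ot\dots\ot f_{n,t}$ and
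\[
O_n:=\{(x_1,\dots,x_n)\in(\Rl^2)^n:x_j-x_{j+1}\in\overline W\text{ for all }j<n\}.
\]
By the standard support properties of such wave packets \cite[Sect.~3]{BBS}, $\|\mathbf f_t\|_1$ grows at most polynomially, and the $L^1$-norm of $\mathbf f_t$ outside $O_n$ is $O(|t|^{-\infty})$. The same is true if one factor is differentiated with respect to $t$.

If $A\in\M$ is entire analytic for $\sigma$, then $A':=J\sigma_{i\pi}(A)^*J\in\M'$ satisfies $A'\Om=A\Om$. We write $\tn{A}:=\max(\|A\|,\|A'\|)$.

\begin{theorem}[Duell \cite{Du}]\label{thm:duell}
There are isometries $\WW_\pm:\bigoplus_{n\ge0}L^2(\Sigma_n^\pm)\to\Hil$ which intertwine the translations, are the identity on $\Cl\Om\oplus\Hil_1$, and satisfy
\begin{equation}\label{eq:HR}
\lim_{t\to\pm\infty}\int dx\,\mathbf f_t(x)\,A_1(x_1)\cdots A_n(x_n)\Om=\WW_\pm\big(\hat f_1(P)A_1\Om\ot\dots\ot\hat f_n(P)A_n\Om\big)
\end{equation}
for entire analytic $A_j\in\M$ and outgoing, respectively incoming, $f_j$.
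\end{theorem}

\begin{definition}\label{def:AC}
A massive triple is asymptotically complete if $\WW_+$ is onto. It has two-particle S-matrix $S$ if for all $f\in L^2(\Sigma_2^-)$,
\[
\WW_-f=\WW_+\tilde f,\qquad\tilde f(\te_1,\te_2):=S(\te_1-\te_2)f(\te_2,\te_1).
\]
\end{definition}

For such a triple and a root $R$ of $S$, we define a unitary $I:\F\to\Hil$ by $I|f\rangle:=\WW_+f$, $f\in L^2(\Sigma_n^+)$. Our results for regular $S$ are the following.
\begin{itemize}
\item Every asymptotically complete massive triple with two-particle S-matrix $S$ satisfies $\M=I\M_{R,m}I^*$ (Theorem~\ref{thm:main}). Any two such triples are thus equivalent.
\item Its full S-matrix factorizes. If $S=1$, it is the triple of the free field (Section~\ref{section:equivalence}).
\end{itemize}

The proof alternates between two steps. Crossing symmetry for a given particle number improves the rate at which one-particle vectors can be approximated by bounded operators (Section~\ref{section:approx}). A better rate allows longer products of polarization-free generators, and these give crossing for one more particle (Section~\ref{section:crossing}).


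\section{Approximation of one-particle vectors by bounded operators}\label{section:approx}

From now on $(\M,U,\Om)$ is asymptotically complete with regular two-particle S-matrix $S$. We identify $\Hil$ with $\F$ by means of $I$. Thus $\Hil=\bigoplus_n\Hil_n$, the fields $\phi(h)$ act on $\Hil$, and $\WW_-f=|f\rangle$ for $f\in L^2(\Sigma_2^-)$. The modular data of $\M$ are so far known only on $\Cl\Om\oplus\Hil_1$. We write $E_n$ for the projection onto $\Hil_n$, $E_{<n}:=\sum_{j<n}E_j$, and $E(\cdot)$ for the spectral measure of $P$. Note that $E(M<nm)\le E_{<n}$. The letter $C$ denotes constants which may change from line to line.

An operator $T=\int d\mu(t,x)\,V(t)U(x)$, with $\mu$ a finite complex measure on $\Rl\times\overline W$, will be called a wedge average. For $B\in\M$, the element $T(B):=\int d\mu\,\sigma_t(B(x))$ of $\M$ satisfies $T(B)\Om=TB\Om$ and $\|T(B)\|\le\|\mu\|\|B\|$.

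The next notion is borrowed from real interpolation theory \cite{BL}.

\begin{definition}
A vector $h\in\Hil_1$ has order $s>0$, with constant $A$, if for each $\la\ge1$ there is $B_\la\in\M$ with $\|B_\la\|\le A\la$ and $\|h-B_\la\Om\|\le A\la^{-s}$. The supremum of the orders of non-zero vectors is denoted by $s_*$.
\end{definition}

With $P_\pm:=P_0\pm P_1$, put
\[
w(P):=\frac{P_+P_-}{(P_+-im)^2(P_-+im)^2},\qquad\rho_k:=\frac{\arccos(1/k)}{\arcsin(1/k)},\quad k\geq2.
\]
On $\Hil_1$, the operator $w(P)^{-1}$ multiplies by $4m^2(1+i\sinh\te)^2$. We have $\rho_2=2$. For $k\ge3$, concavity of the sine gives $k\sin\frac{\pi}{2(k+1)}\ge\frac{4k}{k+1}\sin\frac\pi8>1$, which means $\rho_k>k$.

\begin{lemma}\label{lemma:filter}
The operator $w(P)$ is a wedge average. Let $k\ge2$, $s\ge0$, $\delta>0$ and $h\in\Hil_1$. Suppose that for $\la\ge1$ there are $B_\la\in\M$ such that, with $r_\la:=h-B_\la\Om$,
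\[
\|B_\la\|\le A\la,\qquad\|r_\la\|\le A\la^{-s},\qquad\|E(M<km)r_\la\|\le A\la^{-s-\delta}.
\]
Then $w(P)h$ has every order $s'<(s+\delta)/(1+\delta/\rho_k)$, with constant $CA$. Here $C$ depends only on $m,k,s,\delta,s'$.
\end{lemma}

\begin{proof}
Put $\alpha:=\arcsin(1/k)$, $\beta:=\arccos(1/k)$, and fix $0<\eta<\pi/4$. For $\tau\ge0$, the Chebyshev type function $F_\tau(\zeta):=\cosh(\tau\arccos\zeta)$ is analytic on $\Cl\setminus(-\infty,-1]$. It is bounded by $1$ on $[1,\infty)$, it is non-increasing on $[0,1]$, and $F_\tau(1/k)\ge\frac12e^{\tau\beta}$. Moreover $|F_\tau(\zeta)|\le e^{\tau\max(\pi/2,|\arg\zeta|)}$, because $\re\arccos\zeta\le\max(\pi/2,|\arg\zeta|)$. Hence
\[
\Phi_\tau(q):=w(q)\,F_\tau\big(\sqrt{q_+q_-}/km\big)\big/F_\tau(1/k)
\]
is analytic on the product of the sectors $-\pi-\eta\le\arg q_+\le\eta$ and $-\eta\le\arg q_-\le\pi+\eta$. There it satisfies $|\Phi_\tau|\le2|w|e^{\tau(\alpha+\eta)}$.

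By Cauchy's formula, $\Phi_\tau(P)$ is the integral of $(2\pi i)^{-2}\Phi_\tau(q)(q_+-P_+)^{-1}(q_--P_-)^{-1}$ over the boundary rays of the sectors. On these rays $\pm\im q_\pm=|q_\pm|\sin\eta$, and
\[
(q_\pm-P_\pm)^{-1}=\mp i\int_0^\infty du\,e^{\pm iuq_\pm}e^{\mp iuP_\pm}.
\]
The unitaries $e^{\mp iuP_\pm}$ are translations along the boundary of $W$. Since $|w(q)|/|q_+q_-|$ is integrable on the rays, $\Phi_\tau(P)$ is a wedge average with $\|\mu\|\le C_\eta e^{\tau(\alpha+\eta)}$. The case $\tau=0$ is the first claim.

We have $\Phi_\tau=w$ on the mass shell, $|\Phi_\tau|\le C$ on the spectrum of $P$, and $|\Phi_\tau|\le Ce^{-\tau\beta}$ where $M\ge km$. Choose $e^{\tau\beta}=\la^\delta$ and write $w(P)h=\Phi_\tau(P)B_\la\Om+\Phi_\tau(P)r_\la$. The first term is created by an element of $\M$ of norm at most $CA\la^{1+\delta(\alpha+\eta)/\beta}$. The second has norm at most $CA\la^{-s-\delta}$. As $\eta$ is arbitrarily small, the lemma follows.
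\end{proof}

Take $B\in\M$ with $E_0B\Om=0$ and $h:=E_1B\Om\ne0$. The lemma applies with $B_\la=B$, $k=2$, $s=0$ and any $\delta$. Therefore
\begin{equation}\label{eq:start}
s_*\ge2 .
\end{equation}

To form products, we need approximants which also behave well under boosts and translations. Let $\Sm_s$ be the space of those $h\in\Hil_1$ for which the $B_\la$ can be chosen entire for $\sigma$ and smooth under translations, with
\[
\|\partial^\gamma\sigma_z(B_\la)\|\le C_{\gamma,z}\la,\qquad\|P^\gamma V(z)(h-B_\la\Om)\|\le C_{\gamma,z}\la^{-s}
\]
for all $z\in\Cl$ and all multi-indices $\gamma$. This space is invariant under $V(z)$ and $P_\mu$. It is also invariant under $\sharp$, with $B_\la^*$ approximating $h^\sharp$.

If $h$ has order $s$, then $\int dt\,dx\,e^{-t^2}\chi(x)V(t)U(x)h\in\Sm_s$ for $\chi\in C_c^\infty(W)$. So $\Sm_s\ne\{0\}$ for $s<s_*$. A non-zero $h\in\Sm_s$ decays faster than any exponential in the $L^2$ sense. Its Fourier transform is thus entire and non-zero almost everywhere. Consequently the vectors $V(t)h$ are total in $\K$, and $\Sm_s$ is dense in $\K$.

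\begin{lemma}\label{lemma:products}
Let $s>n-1$, and let $h_1,\dots,h_n\in\Sm_s$ have approximants $B_{j,\la}$.
\begin{romanlist}
\item The limit $Y(h_1,\dots,h_n;x):=\lim_{\la\to\infty}B_{1,\la}(x_1)\cdots B_{n,\la}(x_n)\Om$ exists uniformly in $x\in O_n$, together with all derivatives. It does not depend on the approximants. It is multilinear, covariant under $U$ and $V$, and solves the Klein-Gordon equation in each $x_j$.
\item For outgoing, respectively incoming, $f_1,\dots,f_n$,
\[
\lim_{t\to\pm\infty}\int_{O_n}dx\,\mathbf f_t(x)\,Y(h_1,\dots,h_n;x)=\WW_\pm\big(\hat f_1(P)h_1\ot\dots\ot\hat f_n(P)h_n\big).
\]
\end{romanlist}
\end{lemma}

\begin{proof}
We use the swapping argument of \cite{Du}. Let $A_j\in\M$ be entire analytic and $x\in O_n$. Then $A_l'(x_l)$ commutes with $A_j(x_j)$ for $j\le l$. So for each $i$,
\begin{equation}\label{eq:swap}
A_1(x_1)\cdots A_n(x_n)\Om=A_1(x_1)\cdots A_{i-1}(x_{i-1})\,A_n'(x_n)\cdots A_{i+1}'(x_{i+1})\,U(x_i)A_i\Om .
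\end{equation}
The norm of this vector is at most $\|A_i\Om\|\prod_{j\ne i}\tn{A_j}$.

{\em i)} Call the product $Y_\la$. Replacing one factor at a time, we get $\|Y_{\la'}-Y_\la\|\le C\la^{n-1-s}$ for $\la\le\la'\le2\la$. Hence the limit exists and $\|Y-Y_\la\|\le C\la^{n-1-s}$. The same estimate compares different approximants. Differentiation in $x_j$ replaces $h_j$ by a multiple of $P_\mu h_j$, and the remaining claims follow.

{\em ii)} Differentiate the integral in \eqref{eq:HR} with respect to $t$. In the term containing $\partial_tf_{i,t}$, use \eqref{eq:swap} on $O_n$. The right hand side of \eqref{eq:swap} integrates to zero over all $x$, because $\partial_t\hat f_{i,t}$ vanishes on the spectrum of $P$. Only contributions from outside $O_n$ remain. So the limit in \eqref{eq:HR} is approached with an error at most $C_N|t|^{-N}\prod_j\tn{A_j}$, for every $N$.

Now take $A_j=B_{j,\la}$ with $\la=|t|^L$, where $L$ is so large that $\la^{n-1-s}\|\mathbf f_t\|_1\to0$. Then $Y$ may be replaced by $Y_\la$. Removing the restriction to $O_n$, and applying the estimate just proved, causes an error $\la^n\,O(|t|^{-\infty})$. Finally $\hat f_j(P)B_{j,\la}\Om\to\hat f_j(P)h_j$, and $\WW_\pm$ is isometric.
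\end{proof}

We omit $x$ from the notation when $x=0$. Since $X'\in\M'$ commutes with $B_{1,\la}(x_1)$ for $x_1\in\overline W$, we have
\begin{align}
\langle X'\Om,Y(h_1,\dots,h_n;x)\rangle&=\langle X'U(x_1)h_1^\sharp,Y(h_2,\dots,h_n;x_2,\dots,x_n)\rangle,\quad x_1\in\overline W,\label{eq:move1}\\
\langle X'Y(k_1,\dots,k_l),Y(h_1,\dots,h_n)\rangle&=\langle X'Y(h_1^\sharp,k_1,\dots,k_l),Y(h_2,\dots,h_n)\rangle,\label{eq:move2}
\end{align}
whenever the orders are large enough for these vectors to exist.

The statement to be proved by induction is the following form of crossing symmetry:
\[
(\mathrm C_n)\qquad\langle X'h^\sharp,\Psi\rangle=\langle X'\Om,\phi(h)\Psi\rangle\quad\text{for all }X'\in\M',\ h\in\K,\ \Psi\in E_{<n}\Hil .
\]
Condition \cond{1} holds by Tomita's theory. If \cond{n} holds and $s>n-1$, then \eqref{eq:move1}, induction on the number of factors, and covariance give
\begin{equation}\label{eq:Yphi}
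Y(h_1,\dots,h_l;x)=\phi(h_1;x_1)\cdots\phi(h_l;x_l)\Om,\qquad l\le n,\ x\in O_l,\ h_j\in\Sm_s .
\end{equation}
For $s<s_*$ these vectors are total in $E_{<n+1}\Hil$. In that case $V(t)$ therefore acts on this subspace as the second quantized boost.

Given $h\in\K$, let $b$ be the closure of $X'\Om\mapsto X'h$, $X'\in\M'$. This is the polarization-free generator of \cite{BBS}. It is affiliated with $\M$, and $b\Om=h$, $b^*\Om=h^\sharp$. Let $e_\la$ and $\bar e_\la$ be the spectral projections of $|b|$ and $|b^*|$ for $(\la,\infty)$. We put
\begin{equation}\label{eq:trunc}
b_\la:=b(1-e_\la)\in\M,\qquad r_\la:=h-b_\la\Om=be_\la\Om=\bar e_\la h ,
\end{equation}
so that $\|b_\la\|\le\la$.

\begin{lemma}\label{lemma:trunc}
\begin{romanlist}
\item If \cond{n} holds, then $b^*=\phi(h^\sharp)$ on $E_{<n}\Hil$, and $\|\bar e_\la E_{<n}\|\le\sqrt n\,\|h\|_\K\la^{-1}$. In particular $\|E_{<n}r_\la\|\le\sqrt n\,\|h\|_\K\la^{-1}\|r_\la\|$.
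\item If $h\in\Sm_s$, then $\|r_\la\|\le C\la^{-s}$.
\end{romanlist}
\end{lemma}

\begin{proof}
{\em i)} The first statement is \cond{n} for $h^\sharp$. The others follow from $\la\|\bar e_\la\Psi\|\le\|b^*\Psi\|$ and $r_\la=\bar e_\la r_\la$.

{\em ii)} For large $\la$, both $h$ and $h^\sharp$ lie within $C\la^{-s}$ of vectors $B'\Om$ with $B'\in\M'$, $\|B'\|\le\la/2$. Hence
\[
\|\bar e_\la h\|\le\tfrac\la2\|\bar e_\la\Om\|+C\la^{-s},\qquad\|e_\la h^\sharp\|\le\tfrac\la2\|e_\la\Om\|+C\la^{-s}.
\]
Also $\la\|\bar e_\la\Om\|\le\|b^*\bar e_\la\Om\|=\|e_\la h^\sharp\|$ and $\la\|e_\la\Om\|\le\|be_\la\Om\|=\|\bar e_\la h\|$. Inserting these and adding the two estimates gives the claim.
\end{proof}

\begin{proposition}\label{prop:gain}
If \cond{n} holds for some $n\ge2$, then $s_*\ge\rho_n$.
\end{proposition}

\begin{proof}
Let $s<s_*$ and $0\ne h\in\Sm_s$. By Lemma~\ref{lemma:trunc}, the operators $b_\la$ satisfy the hypotheses of Lemma~\ref{lemma:filter} with $k=n$, $\delta=1$. So $s_*\ge(s+1)/(1+1/\rho_n)$. If $s_*$ is finite, let $s\nearrow s_*$.
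\end{proof}


\section{Crossing symmetry from the two-particle S-matrix}\label{section:crossing}

We begin with two particles. For temperate generators, the identification with scattering states made in the next proof is \cite[Lemma~3.2]{BBS}.

\begin{proposition}\label{prop:C2}
Condition \cond{2} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:start} we may fix $1<s<2$ and $h,k\in\Sm_s$. For $y\in\overline W$ put $Z(y):=Y(h,k;y,0)$, so that $Y(h,k;x_1,x_2)=U(x_2)Z(x_1-x_2)$. We show that $Z(y)=\phi(h;y)k$. Then \eqref{eq:move1} and density of $\Sm_s$ give \cond{2}.

Let $q$ be the differential operator with $q\,e^{ip\cdot y}=p\,e^{ip\cdot y}$. The two Klein-Gordon equations read $q^2Z=m^2Z=(P-q)^2Z$. With $P\wedge q:=P_0q_1-P_1q_0$, they imply
\begin{equation}\label{eq:ode}
2P\cdot q\,Z=M^2Z,\qquad(P\wedge q)^2Z=M^2\big(\tfrac14M^2-m^2\big)Z .
\end{equation}
By asymptotic completeness, $1=E_0+E_1+E(M>2m)$. The vacuum component of $Z(y)$ is the correct one by \eqref{eq:move1}.

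{\em The continuum.} A forward momentum of mass greater than $2m$ is uniquely a sum $p^>+p^<$ of two points of the mass shell, where $p^>$ has the larger rapidity. Let $\Gamma$ be a compact set of such momenta. On $E(\Gamma)\Hil$, the operator $\varrho:=M(\frac14M^2-m^2)^{1/2}$ is bounded and boundedly invertible. By \eqref{eq:ode}, the functions $\frac12(1\pm\varrho^{-1}P\wedge q)E(\Gamma)Z$ have $P\cdot q=M^2/2$ and $P\wedge q=\pm\varrho$. These two equations determine $q$, as $p^>(P)$ for one sign and $p^<(P)$ for the other. Since $W$ is connected, there are vectors $C_\pm$ with
\[
E(\Gamma)Y(h,k;x_1,x_2)=e^{ip^>\cdot x_1+ip^<\cdot x_2}C_++e^{ip^<\cdot x_1+ip^>\cdot x_2}C_- .
\]
The right hand side is bounded on all of $\Rl^4$. Integrate against $\mathbf f_t$ with $f_1,f_2$ outgoing. By Lemma~\ref{lemma:products}~{\em ii)},
\[
\hat f_1(p^>)\hat f_2(p^<)\,C_+=\hat f_1(p^>)\hat f_2(p^<)\,E(\Gamma)\WW_+\big((h\ot k)|_{\Sigma_2^+}\big).
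\]
These multipliers have no common zero on $\Gamma$, so they can be removed. Incoming functions give in the same way $C_-=E(\Gamma)\WW_-((h\ot k)|_{\Sigma_2^-})$. By Definition~\ref{def:AC}, we obtain $E(M>2m)Z(y)=\ad(U(y)h)k$. Thus
\begin{equation}\label{eq:upto1}
(1-E_1)Z(y)=\phi(h;y)k .
\end{equation}

{\em The one-particle component.} Let $B,D$ be approximants of $h,k$, and put $k^\flat:=JV(i\pi)k$. Since $D'$ commutes with $B(y)$ and $D$,
\[
\|B(y)D\Om\|^2=\langle DD'^*\Om,\,B(y)^*B(y)\Om\rangle .
\]
Here $D'^*\Om=\sigma_{2\pi i}(D)^*\Om$, and $\sigma_{2\pi i}(D)^*$ approximates $k^\flat\in\Sm_s$. In the limit,
\[
\|Z(y)\|^2=\langle Y(k,k^\flat),U(y)Y(h^\sharp,h)\rangle .
\]
The same computation with $\phi(h;y)$ and $\phi'(k)$ gives $\|\phi(h;y)k\|^2=\langle\phi(k)k^\flat,U(y)\phi(h^\sharp)h\rangle$. We subtract and use \eqref{eq:upto1} for all three pairs of vectors. With $Z_1:=E_1Z$, the result is
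\[
u(y):=\|Z_1(y)\|^2=\langle E_1Y(k,k^\flat),U(y)E_1Y(h^\sharp,h)\rangle .
\]
Hence $\Box u=-m^2u$. On the other hand, \eqref{eq:ode} gives
\[
\|q_0Z_1\|^2-\|q_1Z_1\|^2=m^{-2}\big(\|P\cdot q\,Z_1\|^2-\|P\wedge q\,Z_1\|^2\big)\le\tfrac14m^2u .
\]
Therefore $\Box u=-2m^2u+2(\|q_0Z_1\|^2-\|q_1Z_1\|^2)\le-\frac32m^2u$. This forces $u=0$.
\end{proof}

For more particles, we trade the exchange relation \eqref{eq:exchange} for ordinary symmetry or antisymmetry. Regularity of $S$ enters here. The function $1/d$ below plays the role of the minimal form factor of \cite{KW}. Put $\eps:=S(0)=\pm1$.

\begin{lemma}\label{lemma:d}
There are $\kappa,N>0$ and an analytic function $d$ on $|\im\zeta|<\pi+\kappa$ such that
\[
d(\te)S(\te)=\eps\,d(-\te)\quad(\te\in\Rl),\qquad|d(\zeta)|\le Ce^{-|\zeta|},
\]
and $|d(\zeta)|^{-1}\le Ce^{N|\zeta|}$ for $-\kappa<\im\zeta<\pi+\kappa$.
\end{lemma}

\begin{proof}
Choose $\kappa<\pi/4$ with $S$ bounded and analytic on $-4\kappa<\im\zeta<\pi+4\kappa$. Since $S(\zeta)S(-\zeta)=1$, we have $\eps S=e^{\ell_0}$ on $|\im\zeta|<4\kappa$, with $\ell_0$ odd and $\re\ell_0$ bounded. So $\ell_0'$ is bounded on $|\im\zeta|\le3\kappa$. The function
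\[
\ell(\zeta):=-\frac1{2\pi i}\int_{\Rl-2i\kappa}dt\,\frac{e^{-(t-\zeta)^2}}{t-\zeta}\,\ell_0(t)
\]
is analytic and $O(1+|\zeta|)$ for $-\kappa\le\im\zeta\le\pi+\kappa$. Substituting $t\to-t$ and using the residue theorem, we find $\ell(-\te)-\ell(\te)=\ell_0(\te)$. Hence $d_0:=e^\ell$ satisfies $d_0(-\zeta)=\eps S(\zeta)d_0(\zeta)$. This formula continues $d_0$ to $|\im\zeta|<\pi+\kappa$, with an exponential bound. Take $d(\zeta):=d_0(\zeta)\cosh(\zeta/4)^{-L}$ for a large integer $L$.
\end{proof}

We can thus write
\[
d(\zeta)=\int d\nu\,\hat d(\nu)e^{i\nu\zeta},\qquad\int d\nu\,|\hat d(\nu)|e^{\pi|\nu|}<\infty .
\]
Put $D(\te):=\prod_{i<j}d(\te_j-\te_i)$ for $\te\in\Rl^n$. As test vectors we use the Gaussians $g_z(\te):=e^{-\te^2+z\te}$, $z=u+iy\in\Cl$. They are total in $\K$, and
\begin{equation}\label{eq:gauss}
V(t)g_z=e^{-t^2+zt}g_{z-2t},\qquad\|V(i\tau)g_z\|=C_\tau\,e^{u^2/4-\tau y}\qquad(t,\tau\in\Rl).
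\end{equation}
For $z=u+iy\in\Cl^n$, let $g_z:=g_{z_1}\ot\dots\ot g_{z_n}$. Then
\begin{equation}\label{eq:Dg}
Dg_z=\int\prod_{i<j}\hat d(\nu_{ij})\,d\nu_{ij}\;g_{z+i\tilde\nu},\qquad\tilde\nu_l:=\sum_{i<l}\nu_{il}-\sum_{j>l}\nu_{lj}.
\end{equation}
For a function $G$ on $\Cl^n$, let $\tilde G(z)$ be the same integral with $g_{z+i\tilde\nu}$ replaced by $G(z+i\tilde\nu)$.

The next lemma is a variant of Bochner's tube theorem. A related use of exchange symmetry to continue form factors can be found in \cite{Le08}.

\begin{lemma}\label{lemma:tube}
Let $n\ge2$, $0<\delta\le\pi$, and let $G$ be entire on $\Cl^n$. Assume:
\begin{romanlist}
\item $|G(z)|\le A\exp\big(\frac14|u|^2+2|u|+\max(\pi y_1,\delta y_1)-\pi|\sum_jy_j|\big)$.
\item For each $j<n$, the integral $\int d\nu\,\hat d(\nu)\,G(\dots,z_j-i\nu,z_{j+1}+i\nu,\dots)$ is multiplied by $\eps$ when $z_j$ and $z_{j+1}$ are exchanged.
\end{romanlist}
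Then there is a continuous function $K$ on $\Rl^n$ with $\tilde G(z)=\int KDg_z$ and $|K(\te)|\le CAe^{N|\te|}$. Here $C,N$ depend only on $S,n,\delta$. It satisfies
\begin{equation}\label{eq:Ksym}
K(\dots,\te_j,\te_{j+1},\dots)=S(\te_{j+1}-\te_j)\,K(\dots,\te_{j+1},\te_j,\dots).
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_l\tilde\nu_l=0$, and $\max(\pi y_1,\delta y_1)$ is $\pi$-Lipschitz. So $\tilde G$ is entire and satisfies {\em i)} with $CA$ in place of $A$. Integrate first over $\nu_{j,j+1}$ and use {\em ii)}. Then relabel the other variables $\nu$, using that $D(\te)/d(\te_{j+1}-\te_j)$ is symmetric in $\te_j,\te_{j+1}$. This shows that $\tilde G$ is multiplied by $\eps$ under each transposition.

In the bound, we may therefore replace $y_1$ by $y_*:=\min_jy_j$. If $y_*\ge0$, then $\pi y_*\le\frac\pi2\sum_jy_j$. If $y_*<0$, then $\max_jy_j\le|\sum_jy_j|+(n-1)|y_*|$. In both cases we obtain, for some $c>0$,
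\[
|\tilde G(z)|\le CA\,e^{|u|^2/4+2|u|-c|y|}.
\]
By Cauchy's theorem,
\[
\tilde K(\te):=(2\pi)^{-n}e^{|\te|^2}\int d^ny\,\tilde G(u+iy)\,e^{-(u+iy)\cdot\te}
\]
does not depend on $u$. The choice $u=2\te$ gives $|\tilde K(\te)|\le CAe^{4|\te|}$, and Fourier inversion gives $\int\tilde Kg_z=\tilde G(z)$. Since $\tilde K$ is multiplied by $\eps$ under transpositions, $K:=\tilde K/D$ has the stated properties by Lemma~\ref{lemma:d}.
\end{proof}

Let $n\ge2$, and assume \cond{n-1} and $s_*>n-1$. For $X'\in\M'$, $h\in\K$ and $\Psi\in\Hil_{n-1}$, put
\begin{align*}
\Lambda_{X'}(h,\Psi)&:=\langle X'h^\sharp,\Psi\rangle-\langle X'\Om,a_R(h^\sharp)\Psi\rangle,\\
G_{X'}(z)&:=\Lambda_{X'}\big(g_{z_1},\ad(g_{z_2})\cdots\ad(g_{z_n})\Om\big).
\end{align*}
Given \cond{n-1}, condition \cond{n} says precisely that $\Lambda_{X'}(h,\Psi)=\langle X'\Om,\ad(h)\Psi\rangle$.

Clearly $|\Lambda_{X'}(h,\Psi)|\le C\|X'\|\|h^\sharp\|\|\Psi\|$. By the remark after \eqref{eq:Yphi},
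\[
\Lambda_{X'}(h,\Psi)=\Lambda_{\sigma_t(X')}(V(t)h,V(t)\Psi).
\]
If $X'$ is entire analytic, we can continue this identity to $t=\pm i\tau$ on Gaussians. With \eqref{eq:gauss}, we get for every $\tau>0$
\begin{equation}\label{eq:Gbound}
|G_{X'}(z)|\le C_\tau\max_\pm\|\sigma_{\pm i\tau}(X')\|\,\exp\Big(\tfrac14|u|^2+\pi y_1-\tau\big|\textstyle\sum_jy_j\big|\Big).
\end{equation}

\begin{proposition}\label{prop:step}
Let $n\ge3$. If \cond{n-1} holds and $s_*>n-1$, then \cond{n} holds.
\end{proposition}

\begin{proof}
Fix $n-1<s<s_*$. It is enough to consider $X'$ such that $X'$ and all its iterated commutators with $P_0$ are entire analytic elements of $\M'$, as these are weakly dense. We drop the index $X'$.

{\em Step 1: $G$ satisfies the hypotheses of Lemma~\ref{lemma:tube}.} Hypothesis {\em i)} is \eqref{eq:Gbound}. By \eqref{eq:exchange} and Lemma~\ref{lemma:d}, the kernel $d(\te_2-\te_1)\ad(\te_1)\ad(\te_2)$ is multiplied by $\eps$ under $\te_1\leftrightarrow\te_2$. This gives {\em ii)} for $j\ge2$.

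For $j=1$, consider on $\DD$ the operators
\[
Q(z,z'):=\int d\nu\,\hat d(\nu)\,\phi(g_{z-i\nu})\phi(g_{z'+i\nu}),\qquad T:=Q(z,z')-\eps\,Q(z',z).
\]
The terms with two creation operators cancel in $T$, so $T\Om=c\,\Om$ for some $c\in\Cl$. As $T$ commutes with the fields $\phi'(k)$ and is bounded for bounded particle number, $T=c\cdot1$ on $\DD$.

Next, \eqref{eq:move2}, \eqref{eq:Yphi} and density give
\[
\langle X'h_1^\sharp,\phi(h_2)\Psi\rangle=\langle X'\phi(h_2^\sharp)\phi(h_1^\sharp)\Om,\Psi\rangle,\qquad h_1,h_2\in\K,\ \Psi\in\Hil_{n-2}.
\]
Combining this with \cond{n-1} for the vector $a_R(h_2^\sharp)\Psi$, we find
\[
\Lambda(h_1,\ad(h_2)\Psi)=\langle X'\phi(h_2^\sharp)\phi(h_1^\sharp)\Om,\Psi\rangle-\big\langle X'\Om,\big(\phi(h_1)\phi(h_2)-\ad(h_1)\ad(h_2)\big)\Psi\big\rangle .
\]
Now form the combination of Gaussians which defines $T$. The right hand side becomes $\langle X'\bar c\,\Om,\Psi\rangle-\langle X'\Om,c\,\Psi\rangle=0$. This is {\em ii)} for $j=1$.

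{\em Step 2: there is $\Phi\in\Hil_n$ with $\Lambda(h,\Psi)=\langle\Phi,\ad(h)\Psi\rangle$.} Let $K$ be given by Lemma~\ref{lemma:tube}. We have $(P_0h)^\sharp=-P_0h^\sharp$ for Gaussians $h$, and hence
\[
\Lambda_{[P_0,X']}(h,\Psi)=\Lambda_{X'}(P_0h,\Psi)+\Lambda_{X'}(h,P_0\Psi).
\]
So passing from $X'$ to $[P_0,X']$ multiplies $K$ by $m\sum_j\cosh\te_j$. The exponent $N$ does not depend on $X'$, and iteration shows $K\in L^2(\Rl^n)$. By \eqref{eq:Ksym}, there is $\Phi\in\Hil_n$ whose scalar product with $|f\rangle$ is $\int Kf$ for all $f\in L^2(\Rl^n)$.

The difference of the two sides of the claim defines a continuous functional $\mathcal L$ on the projective tensor product $\mathcal B:=\K\,\hat\ot\,L^2(\Rl^{n-1})$. This space embeds injectively into $L^2(\Rl^n)$. The integral \eqref{eq:Dg} converges in $\mathcal B$, with $\|Dg_z\|_{\mathcal B}\le C(1+e^{\pi y_1})$ for bounded $u$. By construction, $\mathcal L(Dg_z)=0$ for all $z$.

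It remains to divide by $D$. By Lemma~\ref{lemma:d}, for a large integer $L$,
\[
\frac1{d(\zeta)}=\cosh(\zeta/4)^L\int d\nu\,c(\nu)e^{i\nu\zeta},\qquad\int d\nu\,|c(\nu)|(1+e^{-\pi\nu})<\infty .
\]
The variable $\te_1$ occurs in $D$ only through the differences $\te_j-\te_1$. Therefore $g_z/D=\int d\mu(z')\,g_{z'}$ for a measure $\mu$ with $u'$ bounded on its support and $\int d|\mu|\,(1+e^{\pi y_1'})<\infty$. Thus $g_z=\int d\mu(z')\,Dg_{z'}$ holds in $\mathcal B$, and $\mathcal L(g_z)=0$. As the Gaussians are total, $\mathcal L=0$.

{\em Step 3: $\Phi=E_nX'\Om$.} Let $h_j\in\Sm_s$ and $x\in O_n$ with $x_n\in W$. By \eqref{eq:move1}, \eqref{eq:Yphi}, \cond{n-1} and Step 2,
\[
\langle X'\Om,Y(h_1,\dots,h_n;x)\rangle=\langle\Phi+E_{<n}X'\Om,\,\phi(h_1;x_1)\cdots\phi(h_n;x_n)\Om\rangle .
\]
Under a common translation of the $x_j$, both sides are matrix elements of $U$. By the spectrum condition, two such functions which agree on an open set agree everywhere. So the identity holds on all of $O_n$.

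Integrate it against an outgoing $\mathbf f_t$, and put $\psi:=\hat f_1(P)h_1\ot\dots\ot\hat f_n(P)h_n$. By Lemma~\ref{lemma:products}~{\em ii)}, the left hand side tends to the scalar product of $X'\Om$ with $\WW_+\psi=|\psi\rangle$. The right hand side is bounded on $(\Rl^2)^n$, and $\int dx\,f_{j,t}(x)\phi(h_j;x)=\ad(\hat f_j(P)h_j)$. So it tends to the scalar product of $\Phi$ with $|\psi\rangle$. These vectors are total in $\Hil_n$. Hence $\Phi=E_nX'\Om$, and \cond{n} follows.
\end{proof}


\section{Equivalence of the deformations in the massive case}\label{section:equivalence}

Since $\rho_n>n$ for $n\ge3$, Propositions~\ref{prop:gain} and \ref{prop:step} lead from \cond{n} to \cond{n+1} in this range. For $n=2$ we have only $\rho_2=2$, and a separate estimate is needed to start the induction.

\begin{lemma}\label{lemma:endpoint}
$s_*>2$.
\end{lemma}

\begin{proof}
{\em Step 1: uniform approximation of Gaussians.} Let $\psi\in\K$ with $\|\psi\|_\K=1$, and apply \eqref{eq:trunc} to $\psi$. By \cond{2} and Lemma~\ref{lemma:trunc}~{\em i)}, $\|b^*b\Om\|\le\sqrt2$. So $\|r_\la\|\le C\la^{-1}$ and $\|E_{<2}r_\la\|\le C\la^{-2}$. Lemma~\ref{lemma:filter} with $k=2$, $s=\delta=1$ shows that $w(P)\psi$ has order $5/4$, with a constant independent of $\psi$.

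The vector $w(P)^{-1}g_z$ is a fixed linear combination of $g_{z-2},\dots,g_{z+2}$. Hence $g_z$ has order $5/4$ with constant
\[
A(z):=Ce^{u^2/4+|u|}(1+e^{\pi y}).
\]
As $Jg_{\bar z}=g_z$, it also has approximants in $\M'$, with constant $A(\bar z)$.

Let $B_\mu\in\M$ approximate $g_{z_1}$, and let $B'_\mu\in\M'$ approximate $g_{z_2}$. Put $A_z:=A(z_1)A(\bar z_2)$. Replacing $g_{z_1}$ by $B_\mu\Om$ and commuting, we get $\|(B'_{2\mu}-B'_\mu)g_{z_1}\|\le CA_z\mu^{-1/4}$. By \cond{1} and \cond{2},
\[
\langle X'\Om,B_\mu'g_{z_1}\rangle=\langle X'g_{z_1}^\sharp,B'_\mu\Om\rangle\longrightarrow\langle X'\Om,\phi(g_{z_1})g_{z_2}\rangle,\qquad X'\in\M'.
\]
Summing over dyadic multiples of $\mu$, we conclude
\begin{equation}\label{eq:twoapprox}
\|\phi(g_{z_1})g_{z_2}-B'_\mu g_{z_1}\|\le CA_z\,\mu^{-1/4}.
\end{equation}

{\em Step 2: the two-particle part of the remainder.} Fix $1<s<2$ and $0\ne h\in\Sm_s$. From now on \eqref{eq:trunc} refers to $h$. By Lemma~\ref{lemma:trunc}, $\|\bar e_\la E_{<2}\|\le C\la^{-1}$. Since $\bar e_\la$ commutes with $B'_\mu$, the choice $\mu=\la^{4/5}$ in \eqref{eq:twoapprox} gives
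\[
\big\|\bar e_\la|g_z\rangle\big\|\le CA_z\la^{-1/5},\qquad z\in\Cl^2 .
\]
Here we used $|g_z\rangle=\phi(g_{z_1})g_{z_2}-\langle g_{z_1}^\sharp,g_{z_2}\rangle\Om$.

The vector $\xi_\la:=r_\la-r_{2\la}=(b_{2\la}-b_\la)\Om$ lies in the range of $\bar e_\la$, and $\|\xi_\la\|\le C\la^{-s}$. Let $T_0:=\int dt\,e^{-t^2}V(t)$. Then $T_0\xi_\la=X'\Om$, where $X':=T_0(b_{2\la}-b_\la)'\in\M'$ satisfies $\|\sigma_{i\tau}(X')\|\le C_\tau\la$. By \cond{2}, $G_{X'}(z)$ is the scalar product of $T_0\xi_\la$ with $|g_z\rangle$. Using \eqref{eq:gauss} to apply $T_0$ to the Gaussians, we obtain three bounds for $e^{-|u|^2/4-2|u|}|G_{X'}(z)|$:
\[
C\la^{-s},\qquad C\la^{-s-1/5}(1+e^{\pi y_1})^2e^{\pi|y_1+y_2|},\qquad C_\tau\,\la\,e^{\pi y_1-\tau|y_1+y_2|}.
\]
The first is the Cauchy-Schwarz inequality, the second comes from the estimate on $\bar e_\la|g_z\rangle$, and the third is \eqref{eq:Gbound}.

Take the geometric mean with weights $\frac{89}{120},\frac14,\frac1{120}$, and $\tau=150\pi$. The exponent of $\la$ is $-s+\frac{s+1}{120}-\frac1{20}\le-s-\frac1{40}$. So hypothesis {\em i)} of Lemma~\ref{lemma:tube} holds with $\delta=\pi/120$ and $A=C\la^{-s-1/40}$. Hypothesis {\em ii)} holds by \eqref{eq:exchange}.

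The resulting function $K$ is the kernel of the functional which maps $f$ to the scalar product of $T_0\xi_\la$ with $|f\rangle$, because $KD$ is determined by its integrals against Gaussians. It is bounded by $C\la^{-s-1/40}e^{N|\te|}$. Since $|w(P)|\le C/P_0$ on $\Hil_2$, there is an integer $l$ such that the wedge average $T:=w(P)^lT_0$ satisfies
\[
\|E_2T\xi_\la\|\le C\la^{-s-1/40}.
\]

{\em Step 3: conclusion.} We have $r_\la=\sum_{j\ge0}\xi_{2^j\la}$ and $\|E_{<2}Tr_\la\|\le C\la^{-s-1}$. Therefore $\|E(M<3m)Tr_\la\|\le C\la^{-s-1/40}$. Apply Lemma~\ref{lemma:filter} to $Th\ne0$ and the operators $T(b_\la)$, with $k=3$ and $\delta=1/40$. Letting $s\nearrow2$, we get
\[
s_*\ge\frac{2+\frac1{40}}{1+\frac1{40\rho_3}}>2,
\]
because $\rho_3>2$.
\end{proof}

We can now prove the main result. In its statement, $\Hil$ and $\F$ are again distinguished.

\begin{theorem}\label{thm:main}
Let $(\M,U,\Om)$ be an asymptotically complete massive Borchers triple whose two-particle S-matrix is a regular scattering function $S$. Let $R$ be any root of $S$. Then
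\[
\M=I\,\M_{R,m}\,I^*,
\]
and $I$ is an equivalence between $(\M_{R,m},U,\Om)$ and $(\M,U,\Om)$.
\end{theorem}

\begin{proof}
The unitary $I$ intertwines translations and vacua, and we suppress it as before. Proposition~\ref{prop:C2}, Lemma~\ref{lemma:endpoint} and Proposition~\ref{prop:step} give \cond{3}. If \cond{n} holds with $n\ge3$, then $s_*\ge\rho_n>n$ by Proposition~\ref{prop:gain}, and \cond{n+1} follows from Proposition~\ref{prop:step}. So all \cond{n} hold, and $s_*=\infty$.

By \eqref{eq:move2}, \eqref{eq:Yphi} and continuity,
\[
\langle X'\Phi,\phi(h)\Psi\rangle=\langle X'\phi(h^\sharp)\Phi,\Psi\rangle,\qquad X'\in\M',\ h\in\K,\ \Phi,\Psi\in\DD .
\]
If $h=h^\sharp$, then $\phi(h)$ is essentially self-adjoint on $\DD$, and this identity shows that $X'$ commutes with its closure. Thus $\M_{R,m}\subset\M$.

By the remark after \eqref{eq:Yphi} and Theorem~\ref{thm:model}, the two algebras have the same modular group. So $\M_{R,m}$ is invariant under the modular group of $\M$ and has $\Om$ as a cyclic vector. As in the last step of \cite{LST}, Takesaki's theorem \cite[Thm.~IX.4.2]{Tak} gives $\M_{R,m}=\M$.
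\end{proof}

\subsubsection*{Consequences}

The hypotheses of the theorem characterize the deformed models. Indeed, in $(\M_{R,m},U,\Om)$ the fields have all moments finite in the vacuum, so spectral truncation gives $s_*=\infty$. As the fields are affiliated with $\M_{R,m}$, all \cond{n} hold, and hence so does \eqref{eq:Yphi}. Lemma~\ref{lemma:products}, whose proof does not use completeness, then yields
\[
\WW_\pm f=|f\rangle,\qquad f\in L^2(\Sigma_n^\pm).
\]
So this triple is asymptotically complete with two-particle S-matrix $S$.

By the equivalence, the same formula holds for every triple covered by Theorem~\ref{thm:main}. With \eqref{eq:exchange}, it shows that the $n$-particle S-matrix multiplies by $\prod_{i<j}S(|\te_i-\te_j|)$. Factorization and the absence of production in all collisions are therefore consequences of the two-particle hypothesis.

The theorem also applies to local theories. Let $\mathcal A$ be a local net whose algebra $\M=\mathcal A(W)$ satisfies the hypotheses. In this case $\WW_\pm$ are given by the usual Haag-Ruelle wave operators \cite{DD}. The algebra of the double cone $(W+a)\cap(-W+b)$ is contained in $U(a)\M U(a)^*\cap U(b)\M'U(b)^*$, with equality under Haag duality. So a Haag dual net of this kind is determined by $S$. In particular, a Haag dual, asymptotically complete theory of one species of massive particles in two dimensions, with trivial two-particle S-matrix, is the free field.

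\subsubsection*{Remaining cases}

Asymptotic completeness cannot be dropped, as tensoring with a heavier free field shows. Regularity of $S$ was not needed for \eqref{eq:start} or Proposition~\ref{prop:C2}, but it is essential for our use of Lemma~\ref{lemma:d}. The theorem therefore leaves open the non-regular scattering functions, including the function $e^{i\kappa\sinh\zeta}$ of warped convolutions. Theories with bound states or several particle species are not treated either.


\end{document}
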